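\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{remark}[thm]{Remark}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\sO}{{\mathcal O}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\numberwithin{equation}{section}

\begin{document}
\title[Indecomposable bundles and HK multiplicities]
{Indecomposable bundles and Hilbert-Kunz multiplicities for curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Fix an algebraically closed field $k$ of characteristic $p>0$. Given a
homogeneous ideal $I$ of finite colength in a two-dimensional graded
$k$-algebra $B$, and a power $q=p^s$, write $I^{[q]}$ for the ideal
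generated by $\{f^q : f\in I\}$. The {\em Hilbert-Kunz (HK)
multiplicity} of $I$ is
\[HKM(B,I)=\lim_{s\to\infty}\frac{\ell(B/I^{[q]})}{q^2}.\]
We consider it in the following situation.

\begin{notation}\label{n1}
Throughout, $X$ is a nonsingular projective curve over $k$ of any genus
$g\geq 0$, with canonical bundle $\omega_X$ and absolute Frobenius map
$F$. We fix a line bundle $\sL$ of degree $d>0$ and a base point free
subspace $W\subseteq H^0(X,\sL)$ of dimension $r+1$, and put
\[B=\bigoplus_{n\geq 0}H^0(X,\sL^n),\qquad I=WB,\qquad
HKM(X,\sL,W)=HKM(B,I).\]
The bundle $V=V_{\sL}(W)$, of rank $r$ and degree $-d$, is defined by
the exact sequence
\begin{equation}\label{e1}
0\longrightarrow V\longrightarrow W\otimes\sO_X\longrightarrow\sL
\longrightarrow 0.
\end{equation}
\end{notation}

Trivedi \cite[Theorem~4.12]{T} and, independently, Brenner \cite{B1}
proved that
\[HKM(X,\sL,W)=\frac{d^2+\alpha(V)}{2d}.\]
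Here $\alpha(V)$ is a rational number, read off from the strong
Harder-Narasimhan filtration of a Frobenius pull back of $V$ (see
Definition~\ref{d2}). This note gives a short proof of their theorem,
including the existence of that filtration. It uses only Riemann-Roch,
Serre duality and the ordinary Harder-Narasimhan filtration.

In Section~2 we choose a Frobenius pull back of $V$ with as many direct
summands as possible. These summands stay indecomposable under all
further pull backs, and this forces them to be strongly semistable
(Proposition~\ref{split}).

In Section~3 we deduce the formula (Theorem~\ref{main}). Since cohomology
is additive on direct sums, all that is left is to sum an arithmetic
progression for each summand.

In Section~4, on which the proof does not depend, we recover the lower
bound of \cite{T} and two further results of Brenner.

The proofs in \cite{T}, \cite{B1} and \cite{B2} have two steps before the
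final count. First they quote Langer's theorem \cite[Theorem~2.7]{L} that
a strong Harder-Narasimhan filtration exists. Mehta and Trivedi
\cite[Theorem~2.12]{MT} later reproved this by repeatedly rearranging
filtrations in an induction on the rank. Then they compare the cohomology
of the filtered bundle with that of the pieces of the filtration; see
\cite[Lemma~4.10 and Corollary~4.11]{T}, and \cite[\S 2]{C} for a general
estimate of this kind. The choice made in Section~2 replaces both steps.
Unlike the arguments of \cite{L} and \cite{MT}, it is special to curves.

The statement of Proposition~\ref{split} is known as a consequence of
Langer's theorem (see Biswas and Parameswaran \cite{BP}). Our contribution
is its direct proof, of which we know no earlier occurrence, and the
resulting shortcut to the formula. The other ingredients are not new.
Lemma~\ref{gap} is a standard form of the boundedness of indecomposable
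bundles, which goes back to Atiyah \cite{A}. Lemma~\ref{count} is a
variant of \cite[Lemma~4.7]{T}, and the use of (\ref{e1}) to compute
colengths follows \cite{T} and \cite{B1}.

\section{Semistability and indecomposable bundles}

The {\em slope} of a nonzero vector bundle $E$ on $X$ is
$\mu(E)=\deg E/\rank E$. Pulling back by $F$ preserves ranks, direct sums
and exact sequences of bundles, and multiplies slopes by $p$.

\begin{defn}\label{d1}
The bundle $E$ is {\em semistable} if none of its subbundles has slope
greater than $\mu(E)$. It is {\em strongly semistable} if $F^{s*}E$ is
semistable for every $s\geq 0$.
\end{defn}

By \cite{HN}, $E$ has a unique filtration by subbundles
$0=E_0\subset E_1\subset\cdots\subset E_t=E$ whose quotients
$E_i/E_{i-1}$ are semistable with slopes $\mu_1>\cdots>\mu_t$. This is the
{\em Harder-Narasimhan (HN) filtration}, and one writes
$\mu_{\max}(E)=\mu_1$ and $\mu_{\min}(E)=\mu_t$. We use its usual
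properties: twisting by a line bundle adds the degree of that bundle to
each $\mu_i$, every subbundle has slope at most $\mu_{\max}(E)$, and
\begin{equation}\label{hom}
\Hom(E,E')\neq 0\quad\Longrightarrow\quad
\mu_{\min}(E)\leq\mu_{\max}(E').
\end{equation}

\begin{lemma}\label{gap}
If $E$ is indecomposable, then
$\mu_{\max}(E)-\mu_{\min}(E)\leq 2g\rank E$.
\end{lemma}

\begin{proof}
For $0<i<t$, the subbundle $E_i$ is not a direct summand of $E$, so
$\Ext^1(E/E_i,E_i)\neq 0$. By Serre duality,
$\Hom(E_i,(E/E_i)\otimes\omega_X)\neq 0$. Now (\ref{hom}) gives
$\mu_i-\mu_{i+1}\leq 2g-2$. Add these $t-1<\rank E$ inequalities.
\end{proof}

\begin{proposition}\label{split}
For every vector bundle $E$ on $X$ there is an $m\geq 0$ such that
\begin{equation}\label{dec}
F^{m*}E=G_1\oplus\cdots\oplus G_u
\end{equation}
with each $G_j$ strongly semistable.
\end{proposition}

\begin{proof}
Among all $m\geq 0$ and all decompositions (\ref{dec}) into nonzero
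bundles, choose one with $u$ maximal. This is possible because
$u\leq\rank E$. Then every $F^{s*}G_j$ is indecomposable, for otherwise
$F^{(m+s)*}E$ would be a sum of $u+1$ nonzero bundles.

Let $H=F^{s*}G_j$ and let $S$ be a nonzero subbundle of $H$. For all
$n\geq 0$, Lemma~\ref{gap} applies to $F^{n*}H$ and gives
\[p^n\bigl(\mu(S)-\mu(H)\bigr)
\leq\mu_{\max}(F^{n*}H)-\mu_{\min}(F^{n*}H)\leq 2g\rank H.\]
Letting $n\to\infty$, we get $\mu(S)\leq\mu(H)$. So $H$ is semistable.
\end{proof}

\begin{defn}\label{d2}
An HN filtration is {\em strong} (``strongly stable'' in \cite{T}) if its
quotients are strongly semistable. If $F^{m*}E$ has a strong HN filtration
with quotients $Q_1,\ldots,Q_t$, put
\[\alpha(E)=p^{-2m}\sum_i\rank(Q_i)\,\mu(Q_i)^2.\]
This does not depend on $m$, since the Frobenius pull back of a strong HN
filtration is again a strong HN filtration.
\end{defn}

\begin{remark}\label{r1}
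A direct sum of strongly semistable bundles of equal slope is strongly
semistable. So if we group the $G_j$ in (\ref{dec}) by slope, and take
partial sums in order of decreasing slope, we obtain a strong HN
filtration of $F^{m*}E$. Thus $\alpha(E)$ is defined for every $E$, and
\begin{equation}\label{alpha}
\alpha(E)=\sum_j\frac{b_j^2}{\rho_j}\in\mathbb{Q},\qquad\text{where }
\rho_j=\rank G_j,\quad b_j=-p^{-m}\deg G_j.
\end{equation}
\end{remark}

\section{HK multiplicity for base point free linear systems}

For a vector bundle $E$ on $X$, put
\[\tau(E)=\sum_{n\geq 0}h^1(X,E\otimes\sL^n).\]
This is finite because $\sL$ is ample, and it is additive on direct sums.

\begin{lemma}\label{count}
If $G$ is semistable of rank $\rho$ and degree $-b\leq 0$, then
\[\tau(G)=\frac{b^2}{2\rho d}+O(b+1),\]
where the implied constant depends only on $\rho$, $g$ and $d$.
\end{lemma}

\begin{proof}
Put $c=b/(\rho d)$, so that $G\otimes\sL^n$ is semistable of slope
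$d(n-c)$. For $n<c$ it has no nonzero section, and Riemann-Roch gives
\begin{equation}\label{rr}
h^1(X,G\otimes\sL^n)=\rho d(c-n)+\rho(g-1).
\end{equation}
The sum of these terms over $0\leq n<c$ is $\rho dc^2/2+O(c+1)$, which is
the asserted value.

For $n\geq c+2g$ we have $\Hom(G\otimes\sL^n,\omega_X)=0$ by (\ref{hom}),
so $h^1$ vanishes by Serre duality. This leaves $2g$ values of $n$.
Multiplication by a nonzero section of $\sL$ has torsion cokernel, so it
is surjective on $H^1$. Hence $h^1(X,G\otimes\sL^n)$ is nonincreasing in
$n$. By (\ref{rr}) for the largest integer below $c$, each of the $2g$
remaining terms is at most $\rho(d+g-1)$.
\end{proof}

\begin{thm}[Trivedi, Brenner]\label{main}
For $X$, $\sL$ and $W$ as in Notation~\ref{n1},
\[HKM(X,\sL,W)=\frac{1}{2d}\bigl(d^2+\alpha(V_{\sL}(W))\bigr).\]
In particular, this multiplicity is rational.
\end{thm}

\begin{proof}
Let $f_0,\ldots,f_r$ be a basis of $W$, so that
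$I^{[q]}=(f_0^q,\ldots,f_r^q)$ for $q=p^s$. Pull back (\ref{e1}) by $F^s$
and twist by $\sL^n$:
\[0\longrightarrow F^{s*}V\otimes\sL^n\longrightarrow
(\sL^n)^{\oplus(r+1)}\xrightarrow{\,(f_0^q,\ldots,f_r^q)\,}\sL^{n+q}
\longrightarrow 0.\]
Taking cohomology gives an exact sequence
\[0\longrightarrow(B/I^{[q]})_{n+q}\longrightarrow
H^1(X,F^{s*}V\otimes\sL^n)\longrightarrow H^1(X,\sL^n)^{\oplus(r+1)}.\]
Sum over $n\geq 0$. The last terms have total dimension
$(r+1)\tau(\sO_X)$, which is independent of $q$. Since $I^{[q]}$ is zero
in degrees below $q$, we obtain
\begin{equation}\label{len}
\ell(B/I^{[q]})=\sum_{0\leq n<q}h^0(X,\sL^n)+\tau(F^{s*}V)+O(1).
\end{equation}
By Riemann-Roch, the first sum is
$\sum_{0\leq n<q}(dn+1-g)+O(1)=dq^2/2+O(q)$.

Now choose a decomposition (\ref{dec}) for $E=V$, and let $s\geq m$. Then
$F^{s*}V$ is a direct sum of semistable bundles of ranks $\rho_j$ and
degrees $-qb_j$. These degrees are $\leq 0$, because $F^{s*}V$ is a
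subbundle of a trivial bundle. By Lemma~\ref{count} and (\ref{alpha}),
\[\tau(F^{s*}V)=\sum_j\frac{q^2b_j^2}{2\rho_jd}+O(q)
=\frac{\alpha(V)}{2d}\,q^2+O(q).\]
Substitute this in (\ref{len}), divide by $q^2$ and let $s\to\infty$.
\end{proof}

\section{Applications and remarks}

We keep the decomposition (\ref{dec}) for $E=V$, so that $\sum b_j=d$ and
$\sum\rho_j=r$.

\begin{cor}[{\cite[Theorem~4.14]{T}}]
The multiplicity $HKM(X,\sL,W)$ is at least $d(r+1)/(2r)$. It equals this
number exactly when $V$ is strongly semistable.
\end{cor}

\begin{proof}
By the Cauchy-Schwarz inequality, $\alpha(V)\geq d^2/r$, with equality
exactly when all the $G_j$ have the same slope, that is, when $F^{m*}V$ is
strongly semistable. This is equivalent to the strong semistability of
$V$, since a destabilizing subbundle pulls back to a destabilizing
subbundle. Now apply Theorem~\ref{main}.
\end{proof}

\begin{remark}
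The same proof gives the bounded error term of \cite{B2}. Put
$\kappa=d/2+g-1$. Since $\sum_{0\leq n<c}(c-n)=(c^2+c)/2+O(1)$, the proof
of Lemma~\ref{count} shows that
\[\tau(G)=\frac{b^2}{2\rho d}+\frac{\kappa b}{d}+O(1).\]
So the linear term of $\tau(F^{s*}V)$ is $\kappa q$, while the first sum
in (\ref{len}) is $dq^2/2-\kappa q+O(1)$. Therefore
\[\ell(B/I^{[q]})=HKM(X,\sL,W)\,q^2+O(1).\]
\end{remark}

\begin{remark}
Generators of different degrees, as in \cite{B1}, need no new argument.
Let $J\subset B$ be generated by finitely many sections
$f_i\in H^0(X,\sL^{d_i})$, $d_i\geq 1$, with no common zero. Let $S$ be
the kernel of the surjection $\bigoplus_i\sL^{-d_i}\to\sO_X$ that they
define. Pulling back, twisting by $\sL^n$, and summing the long exact
cohomology sequences over $n\geq 0$ gives
\[\ell(B/J^{[q]})=\tau(F^{s*}S)-\sum_i\tau(\sL^{-qd_i})+\tau(\sO_X).\]
Every summand of $F^{s*}S$ has negative degree, by (\ref{hom}). Hence
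Proposition~\ref{split} and Lemma~\ref{count} yield Brenner's formula
\[HKM(B,J)=\frac{1}{2d}\Bigl(\alpha(S)-d^2\sum_i d_i^2\Bigr).\]
\end{remark}

\end{document}
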